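# Dynamical tunnelling in a modulated microtrap without an integrable approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quasi-energy splitting for dynamical tunnelling between the period-one islands of a modulated atom-chip potential. The result is a theorem for the full time-dependent problem. It holds for every potential strength above the bifurcation, in the window $\hbar\ll\epsilon\lesssim\sqrt\hbar$, where $\epsilon$ is the modulation amplitude and $\hbar$ the effective Planck's constant. The splitting is an explicit, exponentially small envelope multiplied by the sine of a classical action divided by $\hbar$. We locate its zeros to a fraction $O(\epsilon)$ of their spacing, including their drift with the modulation amplitude. At each zero an atom stays on one island for a time of order $\exp(c/\sqrt\hbar)$ or longer, far beyond the typical tunnelling period.

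## I. Introduction

A quantum particle can pass between regions of phase space that classical motion keeps apart. When the obstacle is a family of invariant tori, the process is called dynamical tunnelling [1]. It has been observed with cold atoms in modulated standing waves [2,3]. Its rate is set by the quasi-energy splitting of an even and an odd Floquet state.

Lenz *et al.* [4] proposed a modulated magnetic microtrap for following this splitting towards the classical limit. They found numerically that, for weak modulation, it vanishes at nearly regular intervals in $1/\hbar$. They explained the zeros using an integrable approximation, which they found adequate for potential strengths $\kappa\lesssim1.3$, and bracketed each zero using the actions of the trajectories that border the islands. The connection with the full system rested on numerical agreement.

Similar zeros are understood in integrable models. They arise from interfering tunnelling paths for spins [5] and for the parametric oscillator in the rotating-wave approximation [6]. In the Kerr parametric oscillator they are exact and have been measured [7,8], and related crossings occur in period tripling [9]. Far from the bottom of a well, the standard tool is the pendulum approximation of a nonlinear resonance [10,11]. This leads to Mathieu's equation and suggests the general form of our result. Rigorous results on vanishing splittings exist for static magnetic double wells [12,13].

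These works do not determine the splitting of the driven system. The approximations discard terms that are powers of the small parameters, whereas the splitting is exponentially small. The discarded terms can change it by orders of magnitude [14,15] (see Ref. [16] for a review). To our knowledge, no asymptotic formula with a proved error bound has been available for tunnelling between the islands of a nonlinear resonance of a driven anharmonic well.

In this paper we prove such a formula for the Hamiltonian of Ref. [4], for every $\kappa>1$. We reduce the full Floquet problem to a Hill equation, with an error far smaller than the tunnelling amplitude. The construction borrows two known ideas: superposing coherent states along an orbit [17], and truncating an expansion at high order to gain exponential accuracy [18,19].

We describe the model in Sec. II, state and prove the result in Sec. III, and discuss its use and limitations in Sec. IV before concluding in Sec. V. Appendix A evaluates the classical coefficients, and Appendix B justifies the reduction.

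## II. Model

### A. Hamiltonian

In the dimensionless units of Ref. [4],

$$H(t)=\frac{p^2}{2}+(1+\epsilon\cos t)V(q),\qquad V(q)=\kappa\sqrt{1+q^2},\tag{1}$$

with $[q,p]=i\hbar$. We fix $\kappa>1$ and write $H_0$ for the Hamiltonian at $\epsilon=0$.

### B. Classical dynamics

Let $E(I)$ be the energy of $H_0$ as a function of the action, and let $\omega=E'(I)$. Put $E=\kappa(1+2s)$ and substitute $V=\kappa(1+2s\sin^2\alpha)$ in the period and action integrals. This gives

$$\frac1\omega=\frac{\langle n\rangle_\alpha}{\sqrt\kappa},\qquad I=4\sqrt\kappa\,s\,\langle n\cos^2\alpha\rangle_\alpha,\qquad n=\frac{1+2s\sin^2\alpha}{\sqrt{1+s\sin^2\alpha}},\tag{2}$$

where $\langle\cdot\rangle_\alpha$ is the mean over $\alpha$. Since $\langle n\rangle_\alpha$ rises from 1 to $\infty$ with positive derivative in $s$, exactly one action $J$ has $\omega(J)=1$, and

$$m=-1/E''(J)>0 .$$

Denote this resonant orbit by $Q(\theta)$, $P(\theta)=Q'(\theta)$, with $Q(0)>0$ and $P(0)=0$. It is analytic, $Q$ is even, and $Q(\theta+\pi)=-Q(\theta)$.

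Expand $V=\sum_lV_l(I)e^{2il\theta}$ in the angle variable, and put $\varphi=\theta-t$. Secular perturbation theory [20] gives the averaged classical Hamiltonian

$$E(I)-I+\epsilon^2\left[E_2(I)-w(I)\cos2\varphi\right]+O(\epsilon^4),\qquad E_2=-\frac{d}{dI}\sum_{l\ge1}\frac{2l^2\omega V_l^2}{4l^2\omega^2-1}.\tag{3}$$

We use it only to name classical coefficients. Appendix A shows that $w\equiv w(J)$ is

$$w=\frac1{2\pi}\int_0^{\pi/2}\left[\frac{Z_2^2}{P^2}+2Z_1Z_1'\Gamma\right]d\theta>0,\tag{4}$$

where

$$Z_1=-\int_\theta^{\pi/2}PP'\cos\theta'\,d\theta',\quad Z_2=\int_0^\theta PP'\sin\theta'\,d\theta',\quad \Gamma=-\frac{\pi}{2m}-\int_\theta^{\pi/2}\frac{d\theta'}{P^2}.$$

The two islands are therefore centred near $\varphi=\pm\pi/2$. We also define

$$\rho=\sqrt{mw},\qquad J_2=mE_2'(J)-\tfrac13m^2wE'''(J).\tag{5}$$

### C. Quantum dynamics

Let $\hat F$ be the exact propagator of Eq. (1) over one period. It commutes with the parity operator $\Pi$. Two ratios control the problem:

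$$h=\hbar/\epsilon,\qquad \mu=\epsilon^2/\hbar .\tag{6}$$

The number of states in an island is of order $1/h$. The depth of an island, measured in quanta of the drive, is of order $\mu$. Note that $\epsilon=\mu h$ and $\hbar=\epsilon h$.

We do not assume that $\hat F$ has a pure point spectrum. We construct states that satisfy its eigenvalue equation with an error much smaller than the tunnelling amplitude, which suffices to determine the dynamics.

## III. Results

### A. Overview

**Theorem.** *Fix $\kappa>1$ and an integer $j\ge0$, which labels the doublet within the islands. There are constants $h_0,\mu_0,c>0$ such that the following holds for $h\le h_0$ and $\mu\le\mu_0$, with $\delta=e^{-c/\sqrt\hbar}$.*

*(i) There are an even unit vector $\psi_+$, an odd unit vector $\psi_-$, and real numbers $\mathcal E_\pm$ with*

$$\|\hat F\psi_\pm-e^{-2\pi i\mathcal E_\pm/\hbar}\psi_\pm\|\le\delta .\tag{7}$$

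*(ii) In norm, $\psi_\pm=(\chi\pm\Pi\chi)/\sqrt2+O(\sqrt h)$. Here $\chi$ is a normalised superposition of coherent states on the resonant orbit, concentrated within $O(\sqrt h)$ of the island centre $\theta=\pi/2$.*

*(iii) The splitting is*

$$\mathcal E_+-\mathcal E_-=(-1)^jA_j\,\sin(\pi\Phi)\,\left[1+O(h\ln^2h)\right],\tag{8}$$

*where $\Phi$ is real and*

$$\Phi=\frac{J+\epsilon^2J_2}{\hbar}+O(\epsilon),\qquad A_j=\frac{\hbar^2}{2m}\,\frac{2^{4j+5}}{j!}\sqrt{\frac2\pi}\;g^{\,j+3/2}e^{-4g},\qquad g=\frac{\rho\epsilon}{\hbar}.\tag{9}$$

*The envelope satisfies $A_j\ge\delta^{1/4}$.*

*(iv) Fix $\epsilon$. Let $n$ be an integer for which $\hbar=(J+\epsilon^2J_2)/n$ gives $h\le h_0/2$ and $\mu\le\mu_0/2$. Then $\mathcal E_+=\mathcal E_-$ at a point*

$$\frac1\hbar=\frac{n}{J+\epsilon^2J_2}+O(\epsilon).\tag{10}$$

*Every zero in the window is of this form for some integer $n$.*

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\kappa$ and $j$. The error in Eq. (8) is relative, so the formula remains valid arbitrarily close to a zero.

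Iterating Eq. (7) gives the probability of transfer to the other island after $n\le\delta^{-1/2}$ periods:

$$|\langle\Pi\chi|\hat F^n|\chi\rangle|^2=\sin^2\left[\pi n(\mathcal E_+-\mathcal E_-)/\hbar\right]+O(\sqrt h).\tag{11}$$

Midway between zeros, tunnelling is complete in fewer than $\delta^{-1/4}$ periods. At a zero, the state $(\psi_++\psi_-)/\sqrt2$ returns to itself, up to a phase, with error at most $\sqrt2\,n\delta$.

Equation (7) also constrains exact Floquet states. Any such state whose squared overlap with $\psi_\pm$ exceeds $\delta$ has quasi-energy $\mathcal E_\pm+O(\hbar\sqrt\delta)$ modulo $\hbar$.

The rest of this section proves the theorem.

### B. Wave packets on the resonant orbit

Let $\zeta=P+iP'$, $r=1/\zeta$, $\xi=q-Q(\theta)$ and $S=\int_0^\theta P^2d\theta'$. The function $\zeta$ never vanishes, and its argument decreases by $\pi$ over half a period. Define

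$$G_\theta(q)=\sqrt{\frac{\zeta}{2\pi\hbar}}\exp\left[\frac{-\xi^2/2+iP\xi+iS}{\hbar}\right],\qquad Tu=\int_0^{2\pi}u(\theta)G_\theta\,d\theta .\tag{12}$$

Then $G_{\theta+\pi}=e^{i\pi\nu}\Pi G_\theta$, with $\nu=J/\hbar-1/2$. If

$$u(\theta+\pi)=\pm e^{-i\pi\nu}u(\theta),\tag{13}$$

the integrand is periodic and $Tu$ has parity $\pm$.

The overlap $\langle G_\theta|G_{\theta'}\rangle$ has modulus $|\zeta(\theta)\zeta(\theta')|^{1/2}(4\pi\hbar)^{-1/2}e^{-d^2/4\hbar}$, where $d$ is the phase-space distance between the centres. Its phase is $O(|\theta-\theta'|+|\theta-\theta'|^3/\hbar)$. It is therefore an approximate identity of width $\sqrt\hbar$, and

$$\|Tu\|\le C\|u\|,\qquad \|Tu\|^2=\|u\|^2+O(\sqrt\hbar)\,\|u\|\left(\|u\|+\|u'\|\right).\tag{14}$$

We use the second relation only for smooth $u$ supported inside $(0,\pi)$.

Differentiating Eq. (12) gives $\hbar\partial_\theta(\zeta^{-1/2}G)=\zeta^{1/2}\xi G$. Integration by parts then yields $\int u\,\xi^nG\,d\theta=T(\Xi_nu)$, with

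$$\Xi_0=1,\qquad \Xi_1=-\hbar\left(r\partial_\theta+\tfrac12r'\right),\qquad \Xi_n=\Xi_{n-1}\Xi_1+(n-1)\hbar\,\Xi_{n-2}Pr .\tag{15}$$

Functions written to the right of an operator multiply its argument first.

Put $v_n=V^{(n)}(Q)/n!$ and $\tilde v_2=v_2-1/2$. We Taylor expand $V(Q+\xi)$ to order

$$N\simeq\eta/\sqrt\hbar,$$

where $\eta$ is a small constant fixed in Appendix B. Any integer between $\eta/(2\sqrt\hbar)$ and $\eta/\sqrt\hbar$ will do. Since $p^2G=[(P+i\xi)^2+\hbar]G$,

$$H_0G=\Big[E(J)+\frac\hbar2+i\zeta\xi+\tilde v_2\xi^2+\sum_{n=3}^Nv_n\xi^n\Big]G+\text{remainder}.$$

On the real axis $|V^{(n)}|/n!\le C^n$ for $n\ge1$. The remainder, relative to $\|G\|$, therefore has norm at most $[C\hbar(N+1)]^{(N+1)/2}\le e^{-N}$.

The equation of motion gives $i\zeta'=\zeta+2P\tilde v_2$. This identity cancels the order-$\hbar$ multiplication terms in $\hbar/2+i\Xi_1\zeta+\Xi_2\tilde v_2$. We obtain

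$$H(t)Tu=T(L_0+\epsilon\cos t\,L_1)u+O(\hbar^{-1/4}e^{-N})\|u\|,\tag{16}$$

$$L_0=E(J)-i\hbar\partial_\theta+\Xi_1^2\tilde v_2+\sum_{n=3}^N\Xi_nv_n,\qquad L_1=\sum_{n=0}^N\Xi_nv_n .$$

### C. Reduction to a Hill equation

From now on $\langle\cdot\rangle$ denotes the mean over $t$ at fixed $\varphi=\theta-t$. Let $F(\varphi,t)$ solve $\partial_tF=V(Q(\varphi+t))\cos t$ with $\langle F\rangle=0$. It is periodic in $t$, because the right-hand side changes sign under $t\to t+\pi$. We seek solutions

$$\psi(t)=e^{-i[E(J)+\epsilon^2\Lambda]t/\hbar}\,Tu,\qquad u(\theta,t)=e^{-iF(\varphi,t)/h}\,U(\varphi,t),\tag{17}$$

with $U$ periodic in $t$.

The rotating frame removes $-i\hbar\partial_\theta$ from $L_0$, and $F$ removes the $n=0$ term of $L_1$. With $\hat x=-ih\partial_\varphi$ and $\gamma=-\partial_\varphi F$, the operator $\Xi_1$ becomes $\epsilon[-ir(\hat x+\gamma)-hr'/2]$. We set $\hbar=\epsilon h$ in Eq. (15) and collect powers of $\epsilon$. Up to the error in Eq. (16), the Schrödinger equation becomes

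$$\partial_tU=-i\mu(\mathcal P-\Lambda)U,\qquad \mathcal P=\sum_{d=2}^{N+1}\epsilon^{d-2}\mathcal P_d,\qquad \mathcal P_d=\sum_{i=0}^dk_{d,i}(\varphi,t;h)\,\hat x^i .\tag{18}$$

The coefficients are $\pi$-periodic in $\varphi$. Appendix A shows that, for a real constant $\Lambda_0$ and $\Lambda=\Lambda_0-\lambda/2m$,

$$\langle\mathcal P_2\rangle-\Lambda=-\frac{\hat x^2+b_0}{2m},\qquad b_0=4\rho^2\cos^2\varphi-\lambda .\tag{19}$$

The pendulum approximation would stop here. To retain all terms, we write

$$U=\alpha(\varphi,t)\,y+\beta(\varphi,t)\,\hat xy,\qquad \hat x^2y+a(\varphi)\,\hat xy+b(\varphi)\,y=0,\tag{20}$$

and treat $a$, $b$ and $\mathbf z=(\alpha,\beta)^{\mathsf T}$ as unknowns. On functions of this form $\hat x$ acts as

$$X=\hat x+M,\qquad M=\begin{pmatrix}0&-b\\1&-a\end{pmatrix}.$$

Thus Eq. (18) holds for every solution $y$ provided that $\partial_t\mathbf z=-i\mu[\mathcal P(X)-\Lambda]\mathbf z$. Let $e_0=(1,0)^{\mathsf T}$.

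**Lemma.** *For complex $|\lambda|\le1$ there are $a,b,\mathbf z$, analytic in $\lambda$, $\pi$-periodic in $\varphi$ and $2\pi$-periodic in $t$, such that for real $\varphi$*

$$\partial_t\mathbf z+i\mu[\mathcal P(X)-\Lambda]\mathbf z=O(e^{-\sigma N}),\tag{21}$$

*with a fixed $\sigma>0$. In a fixed complex strip about the real $\varphi$ axis,*

$$\mathbf z=e_0+O(\mu),\qquad b=b_0+O(\hbar),\qquad a=O(\epsilon).$$

*The mean of $a$ over $\varphi$ is*

$$\bar a=-2\epsilon\left[J_2+\tfrac16mE'''(J)\lambda\right]+O(\hbar).\tag{22}$$

*For real $\lambda$ the Fourier coefficients of $a$ and $b$ are real.*

The proof is in Appendix B.

### D. Quasi-energy splitting

The substitution $y=\exp[-(i/2h)\int_0^\varphi a]\,Y$ turns Eq. (20) into the Hill equation

$$-h^2Y''+(4\rho^2\cos^2\varphi-\lambda+\vartheta)Y=0,\qquad \vartheta=b-b_0-\frac{a^2}4+\frac{ih}2a'=O(\hbar).\tag{23}$$

Let $\Delta(\lambda)$ be the trace of its transfer matrix over $[0,\pi]$. For real $\lambda$ the equation is invariant under $Y(\varphi)\to Y(-\varphi)^*$, so $\Delta$ is real.

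Condition (13) requires $Y$ to have the multiplier $\pm e^{-i\pi(\nu-\bar a/2h)}$. Such a solution exists precisely when

$$\boxed{\;\Delta(\lambda)=\pm2\sin\pi\Phi(\lambda),\qquad \Phi(\lambda)=\frac J\hbar-\frac{\bar a(\lambda)}{2h}.\;}\tag{24}$$

The upper sign gives the even state. Physically, $2\pi\Phi$ is the relative phase of the two routes around the resonant orbit from one island to the other.

We next compare $\Delta$ with the Mathieu discriminant $\Delta_0$, obtained for $\vartheta=0$. Put $\lambda=4\rho h\tau$, with $\tau$ in the complex disc $|\tau-j-\frac12|\le\frac12$, and let $\varkappa=(4\rho^2\cos^2\varphi+h)^{1/2}$. Write Eq. (23) as a first-order system for $(\varkappa^{1/2}Y,\,h\varkappa^{-1/2}Y')$.

For $\vartheta=0$, the largest eigenvalue of the Hermitian part of its coefficient matrix is

$$\frac1h\left[\Big|\varkappa-\frac{h+\lambda}{2\varkappa}\Big|^2+\Big(\frac{h\varkappa'}{2\varkappa}\Big)^2\right]^{1/2}\le\frac{2\rho|\cos\varphi|}{h}-\frac{\operatorname{Re}\lambda}{2h\varkappa}+\frac{Ch}{\varkappa^3}.\tag{25}$$

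Here we used $\sqrt{\varkappa^2+s}\le\varkappa+s/2\varkappa$ and $\varkappa-h/2\varkappa\le2\rho|\cos\varphi|+h^2/2\varkappa^3$. The exponential of the integral of Eq. (25) bounds the transfer matrix on any interval. Over a period,

$$\int_0^\pi\frac{d\varphi}\varkappa=\frac{|\ln h|}{2\rho}+O(1),\qquad \int_0^\pi\frac{h\,d\varphi}{\varkappa^3}=O(1).$$

The term $\vartheta$ adds $\vartheta/(h\varkappa)$ to one matrix entry, and the integral of its modulus is $O(\epsilon|\ln h|)$. Define $D(\tau)=e^{-4\rho/h}h^{-\tau}\Delta$, and likewise $D_0$. The Dyson series in $\vartheta$ gives, throughout the disc,

$$|D_0|\le C,\qquad |D-D_0|\le C\epsilon|\ln h| .\tag{26}$$

We now use the large-parameter asymptotics of Mathieu's equation [21]. The $j$th stability band lies at $\tau=j+\frac12+O(h)$, and its width in $\lambda$ is

$$B_j=h^2\,\frac{2^{4j+5}}{j!}\sqrt{\frac2\pi}\;g^{\,j+3/2}e^{-4g}\,[1+O(h)],\qquad g=\rho/h .\tag{27}$$

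Across this band $\Delta_0$ passes from $2(-1)^j$ to $-2(-1)^j$. By Eq. (26) and Cauchy's estimates, its slope is constant across the band up to an exponentially small relative error. Since $B_j$ is of order $h^{1/2-j}e^{-4\rho/h}$, the function $D_0$ has a zero $\tau_0$ in the band at which $|D_0'|$ is bounded away from zero.

Rouché's theorem gives a unique nearby zero of $D$, at $\tau_*=\tau_0+O(\epsilon|\ln h|)$. By uniqueness it is real. Moreover $D'(\tau_*)/D_0'(\tau_0)=1+O(\epsilon|\ln h|)$ and $h^{\tau_*-\tau_0}=1+O(\epsilon\ln^2h)$. With $\lambda_*=4\rho h\tau_*$, it follows that

$$\Delta'(\lambda)=(-1)^{j+1}\frac4{B_j}\left[1+O(h\ln^2h)\right]\qquad\text{for }|\lambda-\lambda_*|\le B_j .\tag{28}$$

The lemma and Cauchy's estimate give $\Phi'(\lambda)=O(\mu)$. The functions $\Delta\mp2\sin\pi\Phi$ therefore also have the slope (28). At $\lambda_*$ they equal $\mp2\sin\pi\Phi(\lambda_*)$, so Eq. (24) has the real roots

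$$\lambda_\pm=\lambda_*\pm(-1)^{j+1}\frac{B_j}2\sin\pi\Phi(\lambda_*)\left[1+O(h\ln^2h)\right].\tag{29}$$

In Eq. (17), $u(\theta,2\pi)=e^{2\pi i\nu}u(\theta,0)$. The quasi-energies are thus

$$\mathcal E_\pm=E(J)-\hbar\nu+\epsilon^2\left(\Lambda_0-\lambda_\pm/2m\right).$$

Equations (27) and (29) give Eq. (8), with $\Phi=\Phi(\lambda_*)$. Equation (22), with $\lambda_*=O(h)$, gives the phase in Eq. (9).

To prove (iv), keep $N$ fixed while $1/\hbar$ varies over an interval of bounded length. The whole construction is then continuous in $\hbar$. By Eq. (9), $\Phi-n$ changes sign across an interval of the form (10). By Eq. (8), the splitting vanishes precisely when $\Phi$ is an integer.

### E. Tunnelling states

Let $Y_\pm$ be the solutions belonging to $\lambda_\pm$, normalised on $[0,\pi]$. Let $Y_0$ be the normalised $j$th Hermite function of $\sqrt{2\rho/h}\,(\varphi-\pi/2)$, smoothly cut off to $(\pi/4,3\pi/4)$.

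With the same Bloch condition, $Y_\pm$ and $Y_0$ solve the Mathieu eigenvalue equation with errors $O(\hbar)$ and $O(h^2)$ respectively. The neighbouring bands are a distance of order $h$ away. Hence $\|Y_\pm-Y_0\|=O(h)$ for a suitable choice of phases. Integrating Eq. (23) against $Y_\pm^*$ also gives $\|\hat xY_\pm\|=O(\sqrt h)$.

The factors $\alpha$ and $\exp[-(i/2h)\int a]$ have bounded derivatives, while $Y_0$ has width $\sqrt h$. At $t=0$, after multiplication by constants of order one, we therefore have

$$u_\pm=u_0+O(\sqrt h)\ \text{ in }L^2(0,\pi),\qquad u_0=e^{-iF(\theta,0)/h}\,Y_0 .$$

Since $\|u_0'\|=O(1/h)$, Eq. (14) gives $\|Tu_0\|^2=1+O(\sqrt\mu)$. By Eqs. (13) and (14), $Tu_\pm=(1\pm\Pi)Tu_0+O(\sqrt h)$. The overlap of $Tu_0$ with its mirror image is exponentially small. This proves (ii), with $\psi_\pm=Tu_\pm/\|Tu_\pm\|$ and $\chi=Tu_0/\|Tu_0\|$.

Finally, Eqs. (16) and (21) show that the state (17) solves the full Schrödinger equation with a residual of norm $O(\hbar^{-1/4}e^{-N}+e^{-\sigma N})$. Duhamel's formula over one period multiplies this by at most $2\pi/\hbar$. This proves (i), with $c=\eta\min(1,\sigma)/4$. The exponent in $A_j$ is $4g=4\rho\sqrt\mu/\sqrt\hbar$, so decreasing $\mu_0$ ensures $A_j\ge\delta^{1/4}$. The proof is complete.

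## IV. Prospects for experiments

The positions of the zeros follow from classical quadratures. At leading order they occur at $J=n\hbar$, where the modulation frequency matches the spacing of two adjacent levels of the static trap. The coefficient $J_2$ describes how they move as the modulation is increased.

For $\kappa=1.2$, expanding Eq. (2) in $s$ gives $s\simeq0.132$ and $J\simeq0.304$. The weak-drive spacing in $1/\hbar$ is then about $3.3$. This lies within the range of inverse actions, about $2.5$ to $4.2$, that the islands occupy in Ref. [4] at $\epsilon=0.1$. In general, a bracket based on the island boundaries spans of order $\epsilon/\hbar$ spacings. Equation (10) reduces the uncertainty to $O(\epsilon)$ spacings.

Near the bifurcation the coefficients become

$$J\simeq\tfrac43(\kappa-1),\qquad m\simeq\tfrac83,\qquad w\simeq\tfrac18J,\qquad E_2\simeq-\tfrac1{12}I,\qquad J_2\simeq-\tfrac29 .$$

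As a check, Eq. (3) with these values makes the origin unstable for $-\epsilon^2/12<\kappa-1<5\epsilon^2/12$. This is the known second instability interval of $\ddot q+\kappa(1+\epsilon\cos t)q=0$. The $\epsilon^2$ terms printed in the integrable Hamiltonian of Ref. [4] are twice these values.

The theorem is asymptotic. We have not evaluated $h_0$, $\mu_0$ and $c$, and we do not claim uniformity as $\kappa\to1$. In particular, the result does not certify the strongly modulated working point proposed in Ref. [4]. It does not cover $\hbar\to0$ at fixed $\epsilon$, where resonance-assisted tunnelling is expected to take over [14]. Atomic interactions are not included.

## V. Conclusions

We have obtained the tunnelling splitting of the modulated atom-chip Hamiltonian, including its exponent, prefactor, sign and zeros. The formula holds for every $\kappa>1$ throughout the window $\hbar/h_0\le\epsilon\le\sqrt{\mu_0\hbar}$, which contains of order $\epsilon^{-2}$ zeros at fixed small $\epsilon$.

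The periodic suppression of tunnelling is thus a property of the full driven system. Up to an error far below the tunnelling amplitude, the terms omitted by an integrable approximation change only the functions $\Delta$ and $\Phi$ in Eq. (24). They displace the zeros without removing them.

## Appendix A: Averaged Hamiltonian

### 1. Leading order

The terms of order $\epsilon^2$ in $L_0$ are

$$\Xi_1^2\tilde v_2+\hbar(Pr\,\Xi_1+2\Xi_1Pr)v_3+3\hbar^2P^2r^2v_4 .$$

Using $\tilde v_2'=3Pv_3$, they combine into $-\hbar^2\partial_\theta K\partial_\theta+\hbar^2K_0(\theta)$, where $K=-\tilde v_2r^2$. The terms of order $\epsilon$ in $L_1$ are $\Xi_1v_1+\hbar Prv_2$. Hence

$$\mathcal P_2=(\hat x+\gamma)K(\hat x+\gamma)+h^2K_0+\left[irP'(\hat x+\gamma)+hK_1\right]\cos t,$$

where $K_0$ and $K_1$ are $\pi$-periodic in $\theta$. Under $t\to t+\pi$ only $\gamma$ and $\cos t$ change sign, so

$$\langle\mathcal P_2\rangle=\langle K\rangle\hat x^2+h^2\langle K_0\rangle+W,\qquad W=\langle K\gamma^2+irP'\gamma\cos t\rangle .$$

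We evaluate these means on a line slightly off the real $t$ axis, to avoid the zeros of $P$. The identity $i\zeta'=\zeta+2P\tilde v_2$ gives

$$K=\frac1{2P^2}+\frac i2\left(\frac rP\right)' .$$

Differentiating $dI/dE=(2\pi)^{-1}\oint dq/p$ with respect to $E$ shows that $\langle P^{-2}\rangle=E''(J)$. Thus $\langle K\rangle=-1/2m$.

Next, $\partial_t\gamma=PP'\cos t$. An integration by parts cancels the second term of $W$ and leaves $W=\langle\gamma^2/2P^2\rangle$. Integrating the equation for $\gamma$ gives $\gamma=Z_1\cos\varphi+Z_2\sin\varphi$. The function $Z_1Z_2/P^2$ is regular and odd, so its mean vanishes, and

$$W=\text{const}-2w\cos^2\varphi,\qquad w=\tfrac14\left\langle(Z_2^2-Z_1^2)/P^2\right\rangle .$$

This proves Eq. (19). The constant $\Lambda_0$ is real by the time-reversal symmetry described in Appendix B.

The function $\Gamma$ is the odd primitive of $P^{-2}$, and $Z_1(\pm\pi/2)=0$. Integration by parts therefore gives

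$$\langle Z_1^2/P^2\rangle=-\frac4\pi\int_0^{\pi/2}Z_1Z_1'\Gamma\,d\theta,$$

which yields Eq. (4). On $(0,\pi/2)$ we have $PP'>0$, so that $Z_1<0$ and $Z_1'>0$, while $\Gamma<0$. Hence $w>0$ for every $\kappa>1$.

### 2. Next order

Let $k=k_0+k_1x+k_2x^2$ and $\ell$ be the polynomials obtained by replacing $\hat x$ with a number $x$ in $\mathcal P_2-\Lambda$ and $\mathcal P_3$. Let $\Sigma$ solve $\partial_t\Sigma=k-\langle k\rangle$ with $\langle\Sigma\rangle=0$. The subscripts $x$ and $\varphi$ denote partial derivatives.

At $h=0$, the map $(x,t)\to(-x,t+\pi)$ preserves $k$ and $\Sigma$ and reverses the sign of $\ell$. The following mean is therefore odd in $x$ at $h=0$:

$$\langle\ell-k_x\Sigma_\varphi\rangle=s_3x^3+s_1(\varphi)\,x+O(h).\tag{A1}$$

We identify these coefficients classically. At $h=0$ the symbol of $\Xi_n$ is $\xi^n$, with $\xi=-ir\iota$ and $\iota$ the momentum conjugate to $\theta$. The symbol of $L_0+\epsilon\cos t\,L_1$ is then the Taylor expansion of $H$ at $(q,p)=(Q+\xi,P+i\xi)$. This complex change of variables is canonical, because

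$$dq\wedge dp=i\zeta\,d\theta\wedge d\xi=d\theta\wedge d\iota .$$

It maps $\iota=0$ onto the resonant orbit. The functions $F$ and $\Sigma$ generate two successive averaging transformations. Consequently $\langle k\rangle+\epsilon(s_3x^3+s_1x)$ is an averaged form of the classical Hamiltonian, in units of $\epsilon^2$ and measured from $\Lambda$. Equation (3), with $I=J+\epsilon x$, is another.

For large real $\lambda$, both forms have invariant curves near $x=\pm\sqrt{-b_0}$. The mean of $x$ on such a curve fixes the action of a formal invariant torus of given quasi-energy. This is a canonical invariant, so it agrees in the two descriptions order by order. The first-order displacements of the curves are, respectively,

$$\epsilon m(s_1-s_3b_0)\qquad\text{and}\qquad\epsilon m\left(E_2'-w'\cos2\varphi-\tfrac16E'''b_0\right).$$

Their means over $\varphi$ must coincide. Since $\bar b_0=2mw-\lambda$,

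$$m\,\overline{(s_1-s_3b_0)}=J_2+\tfrac16mE'''(J)\lambda .\tag{A2}$$

Both sides are affine in $\lambda$, so this holds for all $\lambda$.

## Appendix B: Proof of the lemma

### 1. Bounds on the coefficients

For $f=\sum_nf_n(t)e^{in\varphi}$, define $\|f\|_s=\sum_ne^{s|n|}\max_t|f_n(t)|$. This norm is submultiplicative and satisfies Cauchy's estimate $\|\partial_\varphi f\|_{s-s'}\le\|f\|_s/s'$. By analyticity we can choose $\sigma>0$ such that $r$, $r'$, $P$ and $\gamma$ have finite $\|\cdot\|_{4\sigma}$ norms and $\|v_n\|_{4\sigma}\le C^{n+1}$.

By Eq. (15), $\mathcal P_d$ is a sum of at most $C^d$ products. Each contains one Taylor coefficient of index at most $2d$. It also contains at most $d$ further factors, each of the form $\Xi_1/\epsilon$ or $(n-1)hPr$ with $n\le2d$.

Apply such a product to $e^{ix\varphi/h}$, allowing a loss $\sigma/d$ of strip width at each factor. Every factor costs at most $C(|x|+d)$. Cauchy's estimate on the circle $|x|=d$ then gives

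$$\|k_{d,i}\|_{3\sigma}\le C^dd^{\,d-i}.\tag{B1}$$

### 2. A trial solution

We first solve the equation for $\mathbf z$ with an error $O(\hbar)$. Only finitely many derivatives occur in this step, so the estimates hold in strips of fixed width. Take

$$b=b_0,\qquad a=a_0\equiv-2m\epsilon(s_1-s_3b_0).$$

Let $f(x)=e^{-i\mu\Sigma(\varphi,t,x)}$ and $\mathbf z=f(M)(e_0+\mathbf v)$. Since $M^2+a_0M+b_0=0$, Eq. (19) gives $\langle k\rangle(M)=a_0M/2m$. Keeping $\mathcal P_2$ and $\mathcal P_3$, the equation for $\mathbf z$ becomes

$$\partial_t\mathbf v=-i\mu\mathcal L(e_0+\mathbf v),\qquad \mathcal L=f(M)^{-1}\Big[k(X)-k(M)+\frac{a_0M}{2m}+\epsilon\,\ell(X)\Big]f(M),$$

where

$$k(X)-k(M)=-ih\left[(k_1+2k_2M)\partial_\varphi+k_2M'\right]-h^2k_2\partial_\varphi^2 .$$

This last operator is $O(h)$ and annihilates $e_0$. Since $f(M)=1+O(\mu)$, we have $\mathcal L=O(h)$ and $\mathcal Le_0=O(\epsilon)$.

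We claim that $\langle\mathcal Le_0\rangle=O(\hbar)$. To this accuracy we may drop the $h^2$ term, replace $\ell(X)$ by $\ell(M)$, and set $a=0$ inside $M$.

Where $b_0\ne0$, the matrix $M$ then has two left eigenvectors $(1,x)$, with $x(\varphi)^2=-b_0$. Write $f(M)e_0=(\alpha,\beta)^{\mathsf T}$. Then $\alpha+\beta x=f(x)$ and $\beta=[f(x)-f(-x)]/2x$, so

$$\alpha'+\beta'x=f_\varphi+(f_x-\beta)x',\qquad (1,x)M'f(M)e_0=2xx'\beta .$$

Substitution gives

$$(1,x)\mathcal Le_0=\frac{a_0x}{2m}+\epsilon(\ell-k_x\Sigma_\varphi)-\epsilon\,k_x\Sigma_x\,x'+ihk_1x'\,\frac{1-e^{2i\mu\Sigma_1x}}{2x},$$

where $\Sigma_1$ is the coefficient of $x$ in $\Sigma$.

The last two terms have zero time average. Indeed $k_x=\langle k\rangle_x+\partial_t\Sigma_x$ with $\langle\Sigma_x\rangle=0$, and $k_1=\partial_t\Sigma_1$ because $\langle k_1\rangle=0$. Both roots $x$ can be used, so

$$\langle\mathcal Le_0\rangle=\Big[\frac{a_0M}{2m}+\epsilon\langle\ell-k_x\Sigma_\varphi\rangle(M)\Big]e_0$$

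to the stated accuracy. This identity extends to $b_0=0$ by continuity. By Eq. (A1) and the choice of $a_0$, its right-hand side is $O(\epsilon h)=O(\hbar)$, as claimed.

Now take $\mathbf v=-i\mu\int_0^t(\mathcal Le_0-\langle\mathcal Le_0\rangle)\,dt'$. This is periodic and $O(\mu\epsilon)$, so $\mathcal L\mathbf v=O(\hbar)$. Call the resulting trial function $\mathbf z^0$. It satisfies $\|\mathbf z^0-e_0\|_{2\sigma}\le C\mu$.

Cauchy's estimates give $\|X^i\mathbf z^0\|_\sigma\le(Ci)^i$. By Eq. (B1), the terms with $d\ge4$ contribute at most $\sum_{d\ge4}\epsilon^{d-2}(Cd)^d$. This sum is $O(\epsilon^2)$, because $\epsilon d\le2\eta\sqrt\mu$ is small. As $\epsilon^2\le\hbar$, we conclude that

$$\Big\|[\mathcal P(X)-\Lambda]\mathbf z^0-\frac i\mu\,\partial_t\mathbf z^0\Big\|_\sigma\le C\hbar .\tag{B2}$$

### 3. Convergence

Let $[\cdot]_N$ denote truncation to Fourier modes $|n|\le N$ in $\varphi$. Truncating $a_0$ and $\mathbf z^0$ changes them by $O(e^{-\sigma N/2})$ in $\|\cdot\|_{3\sigma/2}$ and preserves Eq. (B2). We assume this has been done.

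Put $\mathbf b=(b,a)^{\mathsf T}$ and $\mathbf f=[\mathcal P(X)-\Lambda]\mathbf z$. On $\pi$-periodic trigonometric polynomials in $\varphi$ of degree at most $N$, with $\mathbf z$ continuous and periodic in $t$, consider the map

$$\mathbf b\mapsto\mathbf b-2m[\langle\mathbf f\rangle]_N,\qquad \mathbf z\mapsto\mathbf z^0(\varphi,0)-i\mu\int_0^t[\mathbf f-\langle\mathbf f\rangle]_N\,dt' .\tag{B3}$$

Let $R=hN$. Then $\mu R^2\le\eta^2$, and $R\ge1$ if $\mu_0\le\eta^2/4$. We measure differences by

$$|||(\delta\mathbf b,\delta\mathbf z)|||=\max\left(\|\delta\mathbf b\|_\sigma,\ \eta^{-1}R^2\|\delta\mathbf z\|_\sigma\right),$$

and work in the unit ball about the trial solution. In this ball $\|\mathbf b\|_\sigma\le C$ and $R^2\|\mathbf z-e_0\|_\sigma\le C\eta$. The constants below do not depend on $\eta$.

Each application of $X$ raises the degree by at most $N$. For any $\mathbf y$ of degree at most $N$, it follows that $\|X^i\mathbf y\|_\sigma\le(CiR)^i\|\mathbf y\|_\sigma$. On $e_0$ we gain two powers of $R$, because $Xe_0=(0,1)^{\mathsf T}$ and $X^2e_0=-\mathbf b$. With Eq. (B1),

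$$\|\mathcal P_d(X)\mathbf y\|_\sigma\le(Cd)^dR^d\|\mathbf y\|_\sigma,\qquad \|\mathcal P_d(X)e_0\|_\sigma\le(Cd)^dR^{d-2}.$$

These expressions are polynomial in $\mathbf b$, so Cauchy's estimate gives the same bounds for their Lipschitz constants in $\mathbf b$. Since $d\epsilon R\le\hbar N(N+1)\le2\eta^2$, the sums over $d$ converge geometrically for small $\eta$.

Split $\mathbf f=[\mathcal P_2(X)-\Lambda]e_0+\mathbf f_1$. The preceding bounds give

$$\|\delta\mathbf f_1\|_\sigma\le C(\epsilon R+\eta)\|\delta\mathbf b\|_\sigma+CR^2\|\delta\mathbf z\|_\sigma\le C\eta\,|||(\delta\mathbf b,\delta\mathbf z)|||.$$

The first part of $\mathbf f$ is affine in $\mathbf b$, with bounded coefficients. By Eq. (19), its time average is $[\mathbf b-(b_0,0)^{\mathsf T}]/2m$, which cancels $\mathbf b$ in the first component of Eq. (B3). That component therefore has Lipschitz constant $C\eta$. The second has Lipschitz constant $C\eta^{-1}R^2\mu\le C\eta$.

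We now fix $\eta$ so that the Lipschitz constant is at most $1/2$. By Eq. (B2), the map moves the trial solution by $O(\hbar)$. It is therefore a contraction of the ball, and its fixed point lies within $O(\hbar)$ of the trial solution. This proves the stated estimates for $a$, $b$ and $\mathbf z$. Together with Eq. (A2), it also proves Eq. (22).

At the fixed point, $\partial_t\mathbf z=-i\mu[\mathbf f]_N$ and $\|\mathbf f\|_\sigma\le C$. For real $\varphi$ the omitted modes are $O(e^{-\sigma N})$, which is Eq. (21). The iteration converges uniformly, so the solution is analytic in $\lambda$. It is also continuous in $\hbar$ at fixed $N$.

Finally, consider the time-reversal operation $f(\varphi,t)\to f(-\varphi,-t)^*$. It preserves $Q$, $\gamma$ and $\hat x$, and reverses the signs of $P$ and $r$. It therefore preserves $\Xi_1$, $Pr$ and every $\mathcal P_d$. For real $\lambda$ it also preserves the trial solution and commutes with the map (B3). The fixed point is unique and hence invariant, so $a$ and $b$ have real Fourier coefficients. This completes the proof of the lemma.
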